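# The order–disorder law for Voronoi diagrams of perturbed lattices, with applications

Claude

*Autonomous unpublished manuscript*

## Abstract

The sites of a lattice in dimension $d\ge2$ are displaced independently by a noise of strength $s$, and a fraction $p$ of them is removed. The Kiang parameter $c$ of the cell volumes has so far been described by simulations and by a fitted exponential in $s$. We derive its behaviour at both ends of the transition, with no fitted constants.

For weak noise and few holes, $1/c$ is to first order an explicit combination of $s^2$ and $p$. For strong Gaussian noise, $c=c_P+c_P(c_P+1)(4\pi s^2)^{-d/2}+\dots$, where $c_P$ is the Poissonian value. For a half-Gaussian radial noise the correction is of order $s^{-2}\ln s$ in 2D, and we express the coefficient of $s^{-2}$ as an integral in higher dimensions. The strong-noise laws follow from an expansion, in total variation, of the whole distribution of the typical cell, valid for every displacement density. Two applications concern the faces of perturbed crystals and the volumes of cosmic voids.

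## 1 Introduction

The reference model for a random Voronoi diagram is the Poisson–Voronoi tessellation (PVT) [1]. A standard way to interpolate between a crystal and the PVT is to displace the sites of a lattice at random. Zaninetti [2] measured the Kiang parameter [3] along this interpolation and fitted it by
$$c(s)=c_{\max}-(c_{\max}-c_{\min})(1-e^{-a_0s}).\tag{1}$$
Lucarini [4,5] simulated Gaussian displacements. He observed that the standard deviation of the volume is linear in weak noise, and that it reaches its Poissonian value more slowly than the number of faces does.

Analytical work covers the topology of cells under infinitesimal noise [6,7], cell sizes in 1D [8], bounds on void probabilities [9], and convergence in distribution to the Poisson process [10]. We know of no earlier rate of convergence, or correction term, for the typical cell in $d\ge2$. This paper supplies both, and replaces (1) by proved asymptotic laws.

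Our tools are Lindeberg's replacement method and the perturbation formula for Poisson processes [11,12]. The expansion is related to Poisson–Charlier expansions [13] and factorial moment expansions [14]. Its leading term has the form of the ensemble correction of statistical mechanics [15].

Section 2 collects formulae for the PVT. Section 3 states and proves the results on the transition, and Section 4 contains the applications.

## 2 Useful formulae in PVT

The Kiang density $c(cx)^{c-1}e^{-cx}/\Gamma(c)$ has mean 1 and variance $1/c$. For a reduced volume $V$, of mean 1, we therefore define
$$c=1/\operatorname{Var}V,$$
without assuming that $V$ is a gamma variate. We write $B(x,r)$ for an open ball, $\omega_d=|B(0,1)|$, and $\lesssim$ for an inequality up to a constant factor.

Given a locally finite set $X$ of other seeds, the cell of a seed at the origin is
$$C(X)=\{y:\ |y|\le|y-x|\text{ for all }x\in X\}.$$
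Put $R=2\sup_{y\in C}|y|$. Let $x_1,\dots,x_n$ be the seeds that generate facets, let $x_0=0$, and let $U=\bigcup_{y\in C}B(y,|y|)$ be the flower of the cell.

A *characteristic* is a measurable function $F(C)$ with $|F|\le M_0(1+R+n)^m$ for some $M_0,m$. Powers of the volume, the surface area, face numbers and indicators of events are examples. We write $f(X)=F(C(X))$.

Let $E_P$ denote expectation when $X$ is Poisson of intensity $\theta\in(0,1]$. The points $y_1,\dots,y_k$ lie in $C$ exactly when $U_{y_1\dots y_k}=\bigcup_iB(y_i,|y_i|)$ contains no seed. Hence $V=\theta|C|$ has moments [16]
$$m_k=E_PV^k=\int e^{-|U_{y_1\dots y_k}|}\,dy_1\cdots dy_k .\tag{2}$$
The tabulated values [1] are $m_2=1.280$ in 2D and $1.179$ in 3D. Thus $c_P=1/(m_2-1)$ is $3.57$ and $5.59$, respectively.

We use two standard facts. First, by the Mecke formula, changing the intensity from $\theta$ to $\theta(1+tg(x))$, with $g$ bounded and $t$ small, multiplies the law of the cell by
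$$\prod_{i=1}^n(1+tg(x_i))\,\exp\Big(-t\theta\int_Ug\Big);\tag{3}$$
compare [17]. Second, put
$$D_xf(X)=f(X\cup\{x\})-f(X),\qquad D_\nu f=\int D_xf\,\nu(x)\,dx .$$
Suppose that $f$ depends only on the seeds in a bounded set and grows at most polynomially in their number. For Poisson seeds of intensity $\Lambda+t\nu\ge0$ we then have [11,12]
$$\frac{d}{dt}Ef=E\,D_\nu f.\tag{4}$$

### 2.1 A locality bound

Fix $r_0,j\ge0$. A *mixed process* is a union of independent parts: a Poisson process, and countably many single points, each of which may be absent. Its total intensity $\Lambda$ is required to satisfy
$$\theta\omega_d(r-r_0)_+^d-j\le\Lambda(B(x,r))\le\omega_d(r+r_0)^d\qquad\text{for all }x,r.\tag{5}$$
Condition (5) is convex in $\Lambda$ and holds for the constant intensity $\theta$. Put $\|\nu\|=\int e^{-|x|}|\nu(x)|\,dx$.

**Lemma 1.** Uniformly over mixed processes, all moments of $f$ are bounded, and for $1\le k\le4$
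$$E|D_{x_1}\cdots D_{x_k}f|\lesssim\prod_ie^{-|x_i|},\qquad E|D_{\nu_1}\cdots D_{\nu_k}f|\lesssim\prod_i\|\nu_i\|.$$

*Proof.* If $R>r$, the cell contains a point $y$ with $|y|=r/2$, and $B(y,r/2)$ is empty. Cover the sphere $|y|=r/2$ by a number of balls $B(y_i,r/4)$ that depends only on $d$. One of them is then empty. A set $B$ is empty with probability at most $e^{-\Lambda(B)}$, so $P(R>r)\lesssim e^{-c_0r^d}$ for some $c_0>0$.

Let $N_r$ count the seeds within distance $r$ of the origin. Its $i$-th factorial moment is at most $(\omega_d(r+r_0)^d)^i$.

Adding seeds can only decrease $R$, and a seed farther than $R$ does not affect the cell. So $D_{x_1}\cdots D_{x_k}f$ vanishes unless $R\ge r:=\max|x_i|$. It is always at most $2^kM_0(1+R+N_R+k)^m$ in modulus. Splitting according to the integer part of $R$ and using Cauchy–Schwarz bounds its expected modulus by a constant times $e^{-c_1r^d}\lesssim e^{-4r}$. The same splitting bounds the moments of $f$. ∎

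The truncation $F\,1\{R\le M\}$ depends only on the seeds within distance $M$, so (4) applies to it. The bounds above do not depend on $M$. Whenever we use (4), we truncate first and then let $M\to\infty$ by dominated convergence.

### 2.2 The response kernel

Put $K_1(x)=E_PD_xf$, $K_2(x,y)=E_PD_xD_yf$, and
$$K_F(x)=\theta K_1(x)+\frac{\theta^2}{2}\int K_2(y,y+x)\,dy,\qquad I(F)=\int K_F .$$
Lemma 1 gives $|K_F(x)|\lesssim e^{-|x|/2}$.

**Lemma 2.** If $\psi$ is even and bounded by a polynomial, then $\int K_F\psi=E_P[FH_\psi]$, where
$$H_\psi=\sum_{0\le i<l\le n}\psi(x_i-x_l)-\theta\sum_{i=0}^n\int_U\psi(v-x_i)\,dv+\frac{\theta^2}2\int_U\!\int_U\psi(u-v)\,du\,dv.\tag{6}$$
In particular, $I(F)=E_P[FH_1]$ with $H_1=\frac12[(n+1-\theta|U|)^2-(n+1)]$. If $F(tC)=t^{d\alpha}F(C)$ for all $t>0$, then
$$I(F)=\tfrac12\alpha(\alpha-1)E_PF.\tag{7}$$

*Proof.* Differentiate (3) at $t=0$ and compare with (4):
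$$\theta\int K_1g=E_P\Big[F\Big(\sum_{i\ge1}g(x_i)-\theta\int_Ug\Big)\Big],$$
$$\theta^2\!\iint K_2(x,y)g(x)g(y)=E_P\Big[F\Big(\sum_{i\ne l;\ i,l\ge1}g(x_i)g(x_l)-2\theta\sum_{i\ge1}g(x_i)\!\int_Ug+\theta^2\Big(\int_Ug\Big)^2\Big)\Big].$$
Since $g$ is arbitrary, these are identities between measures, symmetric in the second case. Integrate $\psi(x)$ against the first and $\frac12\psi(x-y)$ against the second, and add. This gives (6).

Let $\mathcal M(\tau)$ be the mean of $F$ at intensity $\tau\theta$. Then (4) gives $I(F)=\mathcal M'(1)+\frac12\mathcal M''(1)$. For homogeneous $F$ we have $\mathcal M(\tau)=\tau^{-\alpha}E_PF$, which yields (7). ∎

We also need one kernel in closed form. If $f$ is the indicator that a fixed set $B$ is empty, then $D_xf=-1_B(x)f$. Hence
$$\int K_F\psi=J_\psi(B):=e^{-\theta|B|}\Big[\frac{\theta^2}2\int_B\!\int_B\psi(u-v)\,du\,dv-\theta\int_B\psi\Big].\tag{8}$$
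By linearity, $\int K_{V^2}\psi=\theta^2\iint J_\psi(U_{yy'})\,dy\,dy'$.

## 3 Non-Poissonian case

### 3.1 The perturbed lattice

Let $L$ be a lattice with one site per unit volume. Let $W$ be the Voronoi cell of its origin, and $r_0$ the circumradius of $W$. Each site $z$ is kept with probability $\theta=1-p$ and moved to $z+\xi_z$. All choices are independent, and the $\xi_z$ are copies of a vector $\xi$ with density $\rho$.

The typical cell $C$ is the cell of site 0, given that this site is kept, translated so that its seed is at the origin. The cells tile space and the model is invariant under $L$, so $V=\theta|C|$ has mean 1.

A ball of radius $r$ contains between $\omega_d(r-r_0)_+^d$ and $\omega_d(r+r_0)^d$ sites. Averaging over $\xi$ shows that (5) holds for every $\rho$, even after $j$ sites are deleted.

Two noises receive special attention:

- **Gaussian noise**, as in [4,5]: $\xi=sN$, with $N$ standard normal in $\mathbb R^d$.
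- **Half-Gaussian noise**, as in [2]: $\xi$ has a uniform direction, and its length is the modulus of a centred normal variable of variance $s^2$.

In both cases $\xi$ has covariance $qs^2\,\mathrm{Id}$, with $q=1$ and $q=1/d$ respectively.

### 3.2 Order–disorder transition

Let $W_z$ be the facet of $W$ generated by $z$, and $|W_z|$ its area. Let $v_z$ be the volume that $W$ gains when the single site $z\ne0$ is removed. Put
$$A_L=\tfrac14\sum_z|W_z|^2,\qquad B_L=\sum_zv_z^2,\qquad \beta_d=\frac{2\,\Gamma(d/2)^2}{\Gamma((d-1)/2)^2}.$$
Let $\varphi_\sigma$ be the density of $\sigma N$, and put $\chi_\sigma(x)=\sum_{z\ne0}\varphi_\sigma(x-z)-1$. For $d\ge3$ define
$$G_L(x)=-\int_0^\infty\sigma\chi_\sigma(x)\,d\sigma,\qquad \kappa=\theta^2\iint J_{G_L}(U_{yy'})\,dy\,dy'.$$
The function $G_L$ is the Newtonian potential minus its periodic version of mean zero.

**Theorem 1.** Let $L$ be any lattice as above.

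(a) For either noise, as $(s,p)\to(0,0)$,
$$1/c=qA_Ls^2+B_Lp+O(s^3+ps+p^2).$$

For fixed $p<1$ and $s\to\infty$, the following hold.

(b) For Gaussian noise,
$$c=c_P+\frac{c_P(c_P+1)}{(4\pi s^2)^{d/2}}+O(s^{-d-2}).$$

(c) For half-Gaussian noise and $d=2$,
$$c=c_P+c_P(c_P+1)\frac{\ln s}{\pi^2s^2}+O(s^{-2}).$$

(d) For half-Gaussian noise and $d\ge3$,
$$c=c_P+c_P^2\beta_d\,\kappa\,s^{-2}+O(s^{-3}).$$

The leading corrections in (b) and (c) depend neither on the lattice nor on $p$. In (b) they are about $1.30/s^2$ in 2D and $0.83/s^3$ in 3D. In (c) the correction is about $1.65\ln s/s^2$.

The facet areas of the usual cells give the following values.

| Lattice | $A_L$ | $\lim_{s\to0}s^2c$ (half-Gaussian, $p=0$) |
|---|---|---|
| $\mathbb Z^d$ | $d/2$ | $2$ |
| shifted rows, basis $(1,0),(\frac12,1)$ | $19/32$ | $64/19$ |
| equilateral triangular | $1/\sqrt3$ | $2\sqrt3$ |
| FCC | $3\cdot2^{-7/3}$ | $2^{7/3}$ |
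| BCC | $15\cdot2^{-14/3}$ | $2^{14/3}/5$ |

In $\mathbb Z^d$ a vacant cell is shared equally by $2d$ neighbours, so $B_L=1/(2d)$.

Formula (1) can therefore serve only as a fit over a limited range. Without holes there is no finite $c_{\max}$. The limit at strong noise is $c_P$ for every lattice, whereas [2] reports $c_{\min}=3.22$ and $3.73$ in 2D and $3.34$ in 3D. The approach to the limit is not exponential in (b), in (c), or in (d) when $\kappa\ne0$.

Parts (b)–(d) come from a non-asymptotic comparison with the PVT. Let $\gamma$ be the density of $\xi-\xi'$, with $\xi'$ an independent copy of $\xi$. Put
$$h(x)=\sum_z\rho(x-z)-1,\qquad\chi(x)=\sum_{z\ne0}\gamma(x-z)-1 .$$
Thus $1+\chi$ is the pair correlation function. The error is measured by
$$a=\int_W|h|,\qquad\delta=\max_z\rho_z,\qquad b=\sum_z\rho_z^2,\qquad\text{where }\rho_z=P(\xi\in z+W).$$

**Theorem 2.** For every density $\rho$ and every characteristic $F$,
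$$\Big|EF(C)-E_PF-\int K_F\,\chi\Big|\lesssim(a+\delta)(a^2+b).$$
The constant depends only on $L,\theta,M_0,m$.

No boundedness, symmetry or moment assumption is made on $\rho$. This matters because the half-Gaussian density behaves like $|x|^{1-d}$ at the origin and is not square integrable.

**Theorem 3.** Fix $p<1$ and let $s\to\infty$. The following hold uniformly over characteristics with given $M_0,m$.

(i) Let $\xi=s\zeta$, where $\zeta$ has a square integrable density, and suppose that $a=o(s^{-d/2})$. With $\varepsilon=\int\rho^2$,
$$EF(C)=E_PF-\varepsilon I(F)+o(\varepsilon).$$

(ii) For Gaussian noise, $\varepsilon=(4\pi s^2)^{-d/2}$ and
$$EF(C)=E_PF-\varepsilon I(F)+\frac{\varepsilon}{4s^2}\int|x|^2K_F+O(s^{-d-4}+s^{-2d}).$$

(iii) For half-Gaussian noise and $d=2$, with $\varepsilon=\ln s/(\pi^2s^2)$,
$$EF(C)=E_PF-\varepsilon I(F)+O(s^{-2}).$$

(iv) For half-Gaussian noise and $d\ge3$,
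$$EF(C)=E_PF-\beta_ds^{-2}\int K_FG_L+O(s^{-3}).$$

In cases (i)–(iii), the total variation distance between $C$ and the typical PVT cell is asymptotic to $\frac12\varepsilon E_P|H_1|$. In case (iv) it has exact order $s^{-2}$.

### 3.3 Comparison with the PVT

*Proof of Theorem 2.* Condition on $\xi_0=w$. Seen from the seed of site 0, site $z\ne0$ contributes at most one point, with density $\mu_z(x)=\theta\rho(x+w-z)$. The total intensity is $\theta+\eta$, where
$$\eta(x)=\theta h(x+w)-\theta\rho(x+w).$$

**Step 1: norms.** Put $u(y)=\|\rho(\cdot+y)\|$. Splitting space into translates of $W$ gives $u(y)\lesssim\sum_z\rho_ze^{-|z-y|}$. With Young's inequality on $L$, this yields
$$u\lesssim\delta,\qquad\sum_zu(w-z)^2\lesssim b,\qquad Eu(\xi)\lesssim\sum_{z,z'}\rho_z\rho_{z'}e^{-|z-z'|}\lesssim b.\tag{9}$$
Also $b\le\delta$ and $\|\mu_z\|\le u(w-z)$. Periodicity of $h$ gives $\|h(\cdot+w)\|\lesssim a$, so $\|\eta\|\lesssim a+u(w)$.

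**Step 2: replacement.** Enumerate the sites $z\neq 0$. One at a time, replace the point of site $z$ by a Poisson process of intensity $\mu_z$.

Let $E_{z,t}$ refer to the process in which the earlier sites have been replaced, the later ones have not, and $z$ contributes a Poisson process of intensity $t\mu_z$. Put $\phi(t)=E_{z,t}f$. By (4), the mean of $f$ just before $z$ is replaced is
$$E_{z,0}(f+D_{\mu_z}f)=\phi(0)+\phi'(0).$$
Just afterwards it is $\phi(1)$. Let $E_\eta$ refer to the Poisson process of intensity $\theta+\eta$. Taylor's formula and summation give
$$E[f\mid w]-E_\eta f=-\sum_{z\ne0}\int_0^1(1-t)\,E_{z,t}D_{\mu_z}^2f\,dt.\tag{10}$$
The telescoping sum converges for truncated $f$, because the total intensity in a bounded set is finite.

We next change $E_{z,t}$ into $E_P$. Apply the same replacement to the functional $D_{\mu_z}^2f$ and the remaining sites. By Lemma 1 with $k=4$, this costs $O(\|\mu_z\|^2b)$. The process is now Poisson, of intensity $\theta+\eta-(1-t)\mu_z$. Interpolate this intensity linearly to $\theta$. By (4) and Lemma 1 with $k=3$, this costs $O(\|\mu_z\|^2(a+\delta))$. Every process used here satisfies (5) with $j=3$.

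Finally, expand $E_\eta f$ to second order in $\eta$, again by (4) and Lemma 1. We obtain
$$E[f\mid w]=E_PF+\int K_1\eta+\frac12\iint K_2\Big(\eta\otimes\eta-\sum_{z\ne0}\mu_z\otimes\mu_z\Big)+O\big(\|\eta\|^3+b(a+\delta)\big).\tag{11}$$

**Step 3: averaging over $w$.** By (9), the mean of $\|\eta\|^3$ is $O(a^3+\delta b)$. The mean of $\mu_z(x)$ is $\theta\gamma(x-z)$, so the linear term averages to $\theta\int K_1\chi$.

The quadratic term equals $\frac12\theta^2Q(w)+O(a\,u(w)+u(w)^2)$, where
$$Q(w)=\iint K_2(x,y)\Big[h(x+w)h(y+w)-\sum_{z\in L}\rho(x+w-z)\rho(y+w-z)\Big]dx\,dy .$$
The mean of this error is $O(b(a+\delta))$.

The function $Q$ is $L$-periodic, and $|Q|\lesssim a^2+b$. Modulo $L$, the vector $\xi$ has density $1+h$ on $W$. Hence
$$EQ(\xi)=\int_WQ+O(a(a^2+b)).$$
Unfolding the lattice sums gives
$$\int_Wh(x+w)h(y+w)\,dw=(\chi+\gamma)(y-x),\tag{12}$$
$$\int_W\sum_z\rho(x+w-z)\rho(y+w-z)\,dw=\gamma(y-x).$$
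Therefore $\int_WQ=\iint K_2(x,y)\chi(y-x)\,dx\,dy$. The linear and quadratic terms add up to $\int K_F\chi$, and all errors are $O((a+\delta)(a^2+b))$. ∎

### 3.4 Strong noise

*Proof of Theorem 3.* (i) Here $\varepsilon$ is a constant times $s^{-d}$. Cauchy–Schwarz gives $\delta^2\le b\le\varepsilon$, so the error in Theorem 2 is $o(\varepsilon)$. By (12), $\chi+\gamma$ is periodic and $\int_W|\chi+\gamma|\le a^2$. Thus
$$\int K_F\chi=-\int K_F\gamma+O(a^2).$$
Now $\gamma(x)=s^{-d}\gamma_1(x/s)$, where $\gamma_1$ is bounded and continuous, and $\gamma(0)=\varepsilon$. Dominated convergence, with $|K_F|\lesssim e^{-|x|/2}$, completes the proof.

(ii) Poisson summation gives $\sum_z\varphi_\sigma(x-z)=1+O(e^{-c_0\sigma^2})$ for $\sigma\ge1$. Put $\Psi(\sigma)=\int K_F\chi_\sigma$. For $\sigma\ge1$, expanding $\varphi_\sigma$ at the origin gives
$$\Psi(\sigma)=-(2\pi\sigma^2)^{-d/2}\Big[I(F)-\frac1{2\sigma^2}\int|x|^2K_F+O(\sigma^{-4})\Big].\tag{13}$$
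For all $\sigma>0$, the same estimate and (5) give
$$\sup_y\int_{B(y,1)}|\chi_\sigma|\lesssim\min(1,\sigma^{-d}),\qquad|\Psi(\sigma)|\lesssim\min(1,\sigma^{-d}).\tag{14}$$
For Gaussian noise, $\chi=\chi_{\sqrt2s}$, $a$ is exponentially small, and $\delta,b\lesssim s^{-d}$. Theorem 2 and (13) prove (ii).

(iii), (iv) Let $T$ be the modulus of one coordinate of a uniform unit vector, independent of $N$. Then $T|N|$ has the law of $|N_1|$, so half-Gaussian noise can be written as $\xi=sTN$. The density of $T$ on $(0,1)$ is
$$\sqrt{2\beta_d/\pi}\,(1-t^2)^{(d-3)/2}.$$
It follows that $\xi-\xi'$ has the law of $sSN$, where $S=(T^2+T'^2)^{1/2}$ and $T'$ is an independent copy of $T$. In polar coordinates, the density of $S$ on $(0,\frac12]$ is $\beta_dt(1+O(t^2))$.

Conditioning on $T$ or $S$ gives
$$a\lesssim Ee^{-c_0s^2T^2}\lesssim s^{-1},\qquad\delta\lesssim E\min(1,(sT)^{-d})\lesssim s^{-1},$$
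$$b\le P(|\xi-\xi'|\le2r_0)\lesssim E\min(1,(sS)^{-d}).$$
The last quantity is $O(s^{-2}\ln s)$ for $d=2$ and $O(s^{-2})$ for $d\ge3$. The error in Theorem 2 is therefore $O(s^{-3}\ln s)$ and $O(s^{-3})$, respectively.

By (14), the main term is
$$E\Psi(sS)=\frac{\beta_d}{s^2}\int_0^{s/2}\sigma\Psi(\sigma)\big(1+O(\sigma^2/s^2)\big)\,d\sigma+O(s^{-d}).$$
For $d=2$ we have $\beta_2=2/\pi$, and (13) shows that the integral is $-I(F)\ln s/(2\pi)+O(1)$. This proves (iii).

For $d\ge3$, (14) shows that the integral is $\int_0^\infty\sigma\Psi(\sigma)\,d\sigma+O(s^{-1})$. It also justifies Fubini's theorem, which identifies the last integral as $-\int K_FG_L$. This proves (iv).

**Total variation.** The distance is half the supremum of $|EF(C)-E_PF|$ over $|F|\le1$. In cases (i)–(iii), the claim follows from uniformity and Lemma 2. The constant is positive because, given $n$, the flower volume has a gamma distribution [17].

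In case (iv) it remains to find one bounded $F$ with $\int K_FG_L\ne0$. Near the origin $G_L$ is smooth and even. The heat equation reads $\sigma\Delta\chi_\sigma=\partial_\sigma\chi_\sigma$, so $\Delta G_L=-1$ there. The mean of $G_L$ over $B=B(0,r)$ is thus $G_L(0)-r^2/(2d+4)$ for small $r$.

Let $F$ indicate that $B$ is empty, that is, $C\supset B(0,r/2)$. By (8),
$$e^{\theta|B|}\int K_FG_L=-\theta|B|\Big(G_L(0)-\frac{r^2}{2d+4}\Big)+O\big(|B|^2(|G_L(0)|+r^2)\big).$$
This is nonzero for small $r$, whether or not $G_L(0)$ vanishes. ∎

*Proof of Theorem 1(b)–(d).* Take $F=V^2$. By (7), $I(F)=m_2=1+1/c_P$, and by (8), $\int K_FG_L=\kappa$. Substitute Theorem 3 into $c=1/(EV^2-1)$. ∎

**Remark.** For $L=\mathbb Z^3$, the coefficient $\kappa$ can vanish only at isolated values of $\theta$. Its defining Laplace integral is analytic for all $\theta>0$. By rescaling and (14), it tends to $m_2G_L(0)$ as $\theta\to\infty$. So it suffices to show $G_L(0)>0$.

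Put $t=2\pi\sigma^2$ and $\vartheta(t)=\sum_{k\in\mathbb Z}e^{-\pi tk^2}$. Then
$$1+\chi_\sigma(0)=t^{-3/2}(\vartheta(1/t)^3-1)=\vartheta(t)^3-t^{-3/2}.$$
On $[1,\infty)$ the function $t^{3/2}(\vartheta(t)^3-1)$ decreases term by term, from a value below $0.3$. Use the first expression for $t\le1$ and the second for $t\ge1$. This gives $\chi_\sigma(0)<0$ for every $\sigma$, as required.

### 3.5 Weak noise

*Proof of Theorem 1(a).* Let $Z$ be the set of nonzero sites in a large fixed ball, and put $t=\max_{z\in Z\cup\{0\}}|\xi_z|$. Call the displacements *good* if $t$ is below a small fixed constant and $|\xi_z|\le|z|/2$ at all other sites. If they are good and at most one site of $Z$ is vacant, the seeds from $Z$ determine the cell.

By Markov's inequality, the displacements fail to be good with probability $O(s^k)$ for every $k$. By Lemma 1, $|C|$ has bounded moments given any pattern of vacancies in $Z$, uniformly in $p\le\frac12$. In $E(|C|-1)^2$, bad displacements thus contribute $O(s^3)$, and two or more vacancies in $Z$ contribute $O(p^2)$.

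Suppose that the displacements are good and that $Z$ has no vacancy. We compute the classical first variation of the volume, with a remainder that remains valid at degenerate vertices such as those of $\mathbb Z^d$.

On bounded sets, each constraint $|z|^2/2-x\cdot z\ge0$ defining $W$ changes by $O(t)$. So $C$ and $W$ differ only within $O(t)$ of $\partial W$. The part within $C_1t$ of the $(d-2)$-dimensional faces has volume $O(t^2)$, for any fixed $C_1$.

On a facet $W_z$, every other constraint function is affine, nonnegative and not identically zero. It is therefore at least a constant times the distance to the relative boundary of $W_z$. For $C_1$ large, only the constraint of $z$ matters above the rest of $W_z$. At $x\in W_z$ this constraint moves the boundary outwards by
$$(z-x)\cdot(\xi_z-\xi_0)/|z|+O(t^2).$$
The facet is symmetric about $z/2$, and $\sum_z|W_z|\,z/|z|=0$. Integration gives
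$$|C|-1=\frac12\sum_z|W_z|\,\frac{z\cdot\xi_z}{|z|}+O(t^2).\tag{15}$$
The linear term has mean square $qA_Ls^2$, and $Et^k=O(s^k)$.

If $z$ is the only vacancy in $Z$, which has probability $p+O(p^2)$, then $|C|-1=v_z+O(t)$. Adding the cases,
$$E(|C|-1)^2=qA_Ls^2+B_Lp+O(s^3+ps+p^2).$$
Since $E|C|-1=O(p)$ and $V=(1-p)|C|$, the same expansion holds for $\operatorname{Var}V$. ∎

## 4 Applications

### 4.1 An application to perturbed crystals

The results account for two observations in the simulations of [5]. First, the weak-noise slopes of the standard deviation of the volume could not be told apart for FCC and BCC. By Theorem 1(a), their ratio is $(2^{7/3}/5)^{1/2}\approx1.004$.

Second, the number of faces converged faster than the volume variance. By (7), $I(F)=0$ for every scale-invariant characteristic, so the leading correction is absent. For the mean number of faces the next term can be found exactly.

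**Corollary 1.** For Gaussian noise on any 3D lattice, as $s\to\infty$,
$$En=2+\frac{48\pi^2}{35}\Big[1+\frac{\Gamma(11/3)}{60\,(4\pi)^{3/2}}\Big(\frac3{4\pi\theta}\Big)^{2/3}s^{-5}\Big]+O(s^{-6}).$$

The correction is about $0.0078\,\theta^{-2/3}s^{-5}$, and it is positive. In particular, the BCC lattice, which starts from 14 faces, must overshoot the Poissonian value $15.535$.

*Proof.* We work in dimension $d$ and let $F$ count vertices. A vertex corresponds to $d$ seeds whose circumball with the origin, $B$, is empty. For Poisson seeds of intensity $\Lambda$,
$$EF=\frac1{d!}\int\prod_{i=1}^d\Lambda(x_i)\,e^{-\int_B\Lambda}\,dx_1\cdots dx_d.$$
The differentiation in Lemma 2 now gives $\int K_F\psi=E_PF\cdot\langle H_\psi\rangle$. Here (6) is evaluated with $n=d$ and $U=B$, and $\langle\cdot\rangle$ averages over the typical Poisson–Delaunay simplex.

By Miles's theorem [18, Ch. 10], the vertices of this simplex relative to its circumcentre are $ru_0,\dots,ru_d$, with the following law. The variable $Y=\theta\omega_dr^d$ is gamma with shape $d$ and scale 1. The unit vectors are independent of $Y$, with joint density proportional to the volume $\Delta(u)$ of their convex hull.

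For $\psi=|x|^2$, the second moments of a ball give
$$H_\psi=r^2\Big[(d+1)^2-\Big|\sum_iu_i\Big|^2-\frac{2(d+1)^2}{d+2}Y+\frac d{d+2}Y^2\Big].$$

To average $|\sum u_i|^2$, consider the cone of vectors $(t,tu)\in\mathbb R^{d+1}$, with $t>0$ and $|u|=1$. Lorentz boosts preserve the measure $t^{d-2}dt\,du$. They also preserve the absolute determinant $d!\,\Delta(u)\prod t_i$ of $d+1$ such vectors. Integrate this determinant against $\prod_ie^{-t_i(1-v\cdot u_i)}$, for $|v|<1$, and boost $(1,v)$ to $(\sqrt{1-|v|^2},0)$. The result is
$$\Big\langle\prod_i(1-v\cdot u_i)^{-d}\Big\rangle=(1-|v|^2)^{-d(d+1)/2}.$$
Comparing terms of order $|v|^2$, and using isotropy, gives $\langle|\sum u_i|^2\rangle=(d^2-1)/d$.

The factor $r^2$ changes the shape of $Y$ to $\alpha=d+2/d$, and
$$\frac{(d+1)(d^2+1)}d-\frac{2(d+1)^2}{d+2}\alpha+\frac d{d+2}\alpha(\alpha+1)=\frac{(d-1)(d-2)}{d(d+2)}.$$
Therefore
$$\int|x|^2K_F=E_PF\;(\theta\omega_d)^{-2/d}\,\frac{\Gamma(d+2/d)}{\Gamma(d)}\,\frac{(d-1)(d-2)}{d(d+2)}.$$
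This vanishes for $d=2$, as it must, since the mean number of edges is then always six.

For $d=3$ we have $E_PF=96\pi^2/35$ [1]. The cells are almost surely simple, so $n=2+F/2$. Theorem 3(ii) completes the proof. ∎

### 4.2 An application to cosmic voids

In [2], the volumes of cosmic voids are modelled by $\mathbb Z^3$ with half-Gaussian noise, $s=10$ and $p=0.861$. The value reported for the observations is $c=0.02$. The lognormal fits given there, with shape parameters $1.182$ (observations) and $1.523$ (simulation), correspond to $c=0.33$ and $c=0.11$. A bound with explicit constants shows that the infinite model cannot be this broad.

**Proposition 1.** If $1+h\ge\lambda>0$ everywhere, then $EV^k\le e^\theta\lambda^{-k}m_k$ for every integer $k\ge1$. For the parameters above, $c>1.4$.

*Proof.* Given $\xi_0$, a set $B$ contains no other seed with probability at most
$$\exp\Big(-\sum_{z\ne0}\int_B\mu_z\Big)\le e^{\theta-\theta\lambda|B|}.$$
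Take $B=U_{y_1\dots y_k}$, integrate, and rescale to (2). This proves the first claim.

In 3D, $T$ is uniform on $(0,1)$, so $10T\ge\frac12$ with probability $0.95$. For $\sigma\ge\frac12$, Poisson summation gives
$$\sum_{z\in\mathbb Z^3}\varphi_\sigma(x-z)\ge\Big(1-2\sum_{k\ge1}e^{-\pi^2k^2/2}\Big)^3>0.985^3.$$
We may thus take $\lambda=0.9$. Then $EV^2\le e^{0.139}\cdot1.18/0.81<1.68$, and $c>1.4$. ∎

The broad distribution simulated in [2] is therefore not a bulk property of this model. Boundary effects are a possible cause, since that sample is 58 sites wide and the root mean square displacement is 10.

## 5 Conclusions

We have derived the Kiang parameter of a perturbed lattice with holes at both ends of the order–disorder transition. At weak noise it is fixed by the geometry of the lattice cell. At strong noise we have found the first correction to the whole law of the typical cell, and the exact order of its total variation distance from the PVT. The applications give the $s^{-5}$ correction to the mean number of faces in 3D, and exclude the infinite perturbed lattice, at the published parameters, as a model of void volumes.

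Two questions remain open here. We have not decided whether $c(s)$ is monotone at intermediate noise. In Theorem 1(d) we have not determined the sign of $\kappa$; for $\mathbb Z^3$ we have shown only that it is nonzero apart from isolated values of $p$.
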